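\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{A short uniqueness proof for passive inverse obstacle scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Hohage and Liu states that near-field correlations of time-harmonic
waves excited by an unknown random source determine a sound-soft obstacle and, if
the source is uncorrelated, also the source strength. We give a short proof based
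on one observation: the variance of the total field vanishes on the obstacle and
nowhere else. The proof uses no spectral theory, layer potentials or density
results, and no regularity of the obstacle. It requires that the source region
does not enclose the obstacle. The original proof uses this condition tacitly,
and we show that the theorem is false without it. The argument also covers
Neumann and Robin boundary conditions.
\end{abstract}

\noindent\textbf{Key words.} passive imaging, Helmholtz equation, correlation
data, inverse obstacle problem, random source, uniqueness

\section{Introduction}
In passive imaging the experimenter does not control the waves that probe a
medium. They are produced by ambient noise, and the medium has to be inferred
from their correlations \cite{GP}. As the statistics of the noise are usually
unknown too, one has to ask whether a change of the source can mask a change of
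the medium.

We consider this question for scattering in $\R^d$, $d=2,3$, at a fixed wave
number $\kappa>0$. By an \emph{obstacle} we mean a bounded open set $D$ with
connected exterior $E:=\R^d\setminus\overline D$. No smoothness is assumed. Let
$g$ be a centered Gaussian process on a bounded open set $\Omega$ with
$\overline\Omega\subset E$, whose covariance operator $Q$ is bounded on
$L^2(\Omega)$. With $L:=-\Delta-\kappa^2$, the total field $u$ satisfies
\begin{equation}\label{eq:bvp}
\begin{cases}
Lu=g & \text{in } E,\\
u=0 & \text{on } \partial E,\\
r^{(d-1)/2}(\partial_r u-\ii\kappa u)\to0 & \text{as } r=|x|\to\infty.
\end{cases}
\end{equation}
It is observed on the boundary $M$ of a bounded domain containing
$\overline{\Omega\cup D}$.

\begin{problem}
Given $c(x,y):=\mathbf{E}[u(x)\overline{u(y)}]$ for $x,y\in M$, find $D$ and, if
$g$ is spatially uncorrelated, also $Q$.
\end{problem}

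We write $\cC(D,Q)$ for these data. Since $c$ is continuous, for Lipschitz $M$
they may be identified with the integral operator on $L^2(M)$ with kernel $c$.
Our purpose is to give a simple proof of the following result of Hohage and Liu
\cite[Thm.~1.2]{HL}.

\begin{thm}\label{thm:main}
Let $D_1,D_2$ be obstacles, and let $\Omega$ be a bounded open set that neither
touches nor encloses them, that is,
\begin{equation}\label{eq:W}
\overline{D_1\cup D_2}\subset W,\qquad
W:=\text{the unbounded component of }\R^d\setminus\overline\Omega .
\end{equation}
Let $M$ be the boundary of a bounded domain containing
$\overline{\Omega\cup D_1\cup D_2}$. For $j=1,2$ let
$Q_j:L^2(\Omega_j)\to L^2(\Omega_j)$ be the covariance operator of a source on a
nonempty open set $\Omega_j\subset\Omega$, and suppose that
$\cC(D_1,Q_1)=\cC(D_2,Q_2)$.
\begin{itemize}
\item[(a)] If both $Q_j$ are positive definite, i.e.,
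$\langle Q_jf,f\rangle>0$ for $f\neq0$, then $\overline{D_1}=\overline{D_2}$.
\item[(b)] If $Q_j$ is the multiplication by $q_j\in L^\infty(\Omega_j)$ with
$q_j>0$ a.e., then $\overline{D_1}=\overline{D_2}$ and $q_1=q_2$ a.e., where
$q_j$ is extended by zero.
\end{itemize}
\end{thm}

\begin{remark}\label{rem:statement}
The wording differs from that of \cite{HL} in two respects.

First, the statement in \cite{HL} only asks that $\Omega$ does not touch the
obstacles. Its proof, however, continues an identity analytically from $M$ to all
of $\R^d\setminus\overline{\Omega\cup D_1\cup D_2}$, and thus takes this set to
be connected. This implies \eqref{eq:W}, because the set meets every component of
$\R^d\setminus\overline\Omega$. Condition \eqref{eq:W} is weaker, as it allows
both $\Omega$ and $D_1\cup D_2$ to have cavities. It cannot be omitted: part (a)
would then be false (Proposition~\ref{prop:shell}). Whether part (b) alone holds
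without \eqref{eq:W} is decided neither by the argument of \cite{HL} nor by ours.

Second, \cite{HL} assumes that $\R^d\setminus D_j$ is connected and concludes
that $D_1=D_2$. For the $C^2$ obstacles with which that paper sets up the
problem, this is equivalent to our wording. For arbitrary open sets the closures
are necessary, since the data depend on $D$ only through the unbounded component
of $\R^d\setminus\overline D$.
\end{remark}

Without an obstacle, the identification of a source strength from correlations
was studied by Devaney \cite{Devaney} and by Hohage, Raumer and Spehr \cite{HRS}.
For obstacles, a linear sampling method with random point sources is developed in
\cite{GHM}, and uniqueness under random plane wave illumination is derived from a
range test in \cite{ZZ}. M\"uller and Hohage \cite{MH} recover a potential from
correlations on two surfaces and give a nonuniqueness result for a single
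surface. Theorem~\ref{thm:main}(b) underlies the Bayesian method of \cite{SL},
where it is quoted from \cite{HL}.

The only earlier proof of Theorem~\ref{thm:main} known to us is the original one,
which adapts Schiffer's argument. It diagonalizes the data operator, proves its
injectivity by jump relations, and turns its eigenvectors into infinitely many
linearly independent Dirichlet eigenfunctions for the eigenvalue $\kappa^2$ on a
region between the obstacles. This contradicts Rellich's selection theorem. The
source strength is then found from a density lemma, proved by duality, and
analytic continuation of a Fourier transform.

None of these steps is needed here. The data determine the variance $c(x,x)$ up
to the obstacle. At a boundary point of one obstacle that lies outside the other,
the variance would be both zero and positive. This use of the variance is the new
ingredient, and the remaining ones are known. Continuing a two-point function to
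such a boundary point, one variable at a time, is the pattern of the proofs of
Isakov \cite{Isakov} and of Kirsch and Kress \cite{KK} for active data, where the
contradiction comes from a blow-up. Locating a sound-soft obstacle by the zeros
of a continued total field is the principle of decomposition methods
\cite[Ch.~5]{CK}. For the source strength we keep the cut-off of \cite{HL}, which
builds on \cite{HRS}, but apply it directly to $c$ and use complex exponentials
in the manner of Calder\'on \cite{Calderon}.

Section~\ref{sec:forward} recalls the forward problem and shows that the variance
is positive. Theorem~\ref{thm:main} is proved in Section~\ref{sec:uniqueness}.
Section~\ref{sec:other}, on which the proof does not depend, contains the
counterexample and the extension to other boundary conditions. We close with some
conclusions.

\section{The forward problem}\label{sec:forward}

\subsection{Deterministic sources}
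Let $E$ be an exterior domain, i.e., a connected open set with compact
complement. As usual, the boundary condition in \eqref{eq:bvp} means that
\begin{equation}\label{eq:dirichlet}
\psi u\in H_0^1(E)\qquad\text{for all }\psi\in C_c^\infty(\R^d).
\end{equation}
It holds, whatever the regularity of $\partial E$, if $u$ is smooth near
$\overline E$ and vanishes on $\partial E$
\cite[Thm.~9.17 and the remark following it]{Brezis}. Let $\Phi$ be the radiating
fundamental solution of $L$. We use the real analyticity of solutions to $Lu=0$
and the classical well-posedness of the exterior Dirichlet problem in the
following form; see \cite[Chs.~2, 3]{CK} and, for arbitrary boundaries,
\cite[Ch.~4]{Leis}.

\begin{prop}\label{prop:forward}
For each $g\in L^2(E)$ with compact support in $E$, problem \eqref{eq:bvp} has
exactly one solution, namely $u=\int G(\cdot,z)g(z)\dd z$. The Green function
satisfies $G(x,z)=G(z,x)$, and $G(x,z)-\Phi(x-z)$ is smooth on $E\times E$ and
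solves the Helmholtz equation in each variable.
\end{prop}

\subsection{Random sources}
For a random source with covariance operator $Q$ on $L^2(\Omega)$, the field
$u=\int G(\cdot,z)g(z)\dd z$ has, by the definition of $Q$, the covariance
function
\begin{equation}\label{eq:c}
c(x,y)=\int_\Omega G(x,z)\,\bigl(Q\,\overline{G(y,\cdot)}\bigr)(z)\dd z,
\qquad x,y\in E\setminus\overline\Omega .
\end{equation}
Nothing else about $g$ will be used. The function $c$ is smooth, and
$c(y,x)=\overline{c(x,y)}$. Moreover, $c(\cdot,y)$ is the solution of
\eqref{eq:bvp} for the deterministic source $Q\,\overline{G(y,\cdot)}$.

\begin{lem}\label{lem:positive}
If $\Omega\neq\emptyset$ and $Q$ is positive definite, then $c(x,x)>0$ for all
$x\in E\setminus\overline\Omega$.
\end{lem}

\begin{proof}
The function $h:=\overline{G(x,\cdot)}$ is analytic on the connected set
$E\setminus\{x\}$ and unbounded near $x$. So it does not vanish identically on
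the open set $\Omega$, and $c(x,x)=\langle Qh,h\rangle>0$.
\end{proof}

\section{Uniqueness results}\label{sec:uniqueness}
We work under the hypotheses of Theorem~\ref{thm:main} and write $E_j$, $G_j$,
$c_j$ for the objects belonging to $(D_j,Q_j)$. Let
\[
U:=\text{the unbounded component of }W\cap E_1\cap E_2 .
\]
Two connected open sets that cover $\R^d$ have connected intersection, by the
Mayer--Vietoris sequence and $H_1(\R^d)=0$ \cite[\S2.2]{Hatcher}. Hence
\eqref{eq:W} implies that $W\cap E_1$ and $W\cap E_2$ are connected.

\begin{lem}\label{lem:continue}
We have $c_1=c_2$ on $U\times U$.
\end{lem}

\begin{proof}
Let $V$ be the unbounded component of $\R^d\setminus M$, so that
$\partial V\subset M$ and $\overline V\subset U$, and put $e:=c_1-c_2$. If
$y\in U$ and $e(\cdot,y)$ vanishes on $\partial V$, then it vanishes in $V$ by
uniqueness for the exterior Dirichlet problem, and in $U$ by analyticity. Since
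the data agree, this applies to all $y\in\partial V$. By Hermitian symmetry it
then applies to all $y\in U$.
\end{proof}

\subsection{Identification of the source strength}
We begin with the case of a known obstacle.

\begin{thm}\label{thm:source}
If $E_1=E_2$ and $Q_j$ is the multiplication by $q_j\in L^\infty(\Omega_j)$, then
$q_1=q_2$ a.e.
\end{thm}

\begin{proof}
In this case $U=W\cap E_1$. Choose $\chi\in C_c^\infty(E_1)$ equal to $1$ near
the compact set $\R^d\setminus W\supset\Omega$. If $Lw=0$ in $\R^d$, then
$f_w:=L(\chi w)$ belongs to $C_c^\infty(U)$, and $\chi w$ solves \eqref{eq:bvp}
with source $f_w$. Thus $\int G_j(x,z)f_w(x)\dd x=w(z)$ for $z\in\Omega$. For two
such solutions $v,w$, formula \eqref{eq:c} gives
\begin{equation}\label{eq:moments}
\int_U\int_U c_j(x,y)f_v(x)\overline{f_w(y)}\dd x\dd y
=\int_\Omega q_j\,v\,\overline w\dd z .
\end{equation}
Given $\xi\in\R^d$, take a unit vector $\eta\perp\xi$ and $t\in\mathbb{C}$ with
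$t^2=\kappa^2-|\xi|^2/4$. Then
\[
v(z)=e^{-\ii(\xi/2+t\eta)\cdot z},\qquad
\overline{w(z)}=e^{-\ii(\xi/2-t\eta)\cdot z}
\]
define solutions for which the right side of \eqref{eq:moments} is the Fourier
transform $\widehat{q_j}(\xi)$. The left side is independent of $j$ by
Lemma~\ref{lem:continue}.
\end{proof}

\subsection{Identification of the obstacle and the source strength}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (b) follows from (a) and Theorem~\ref{thm:source}. Suppose that (a) fails,
say $\overline{D_1}\not\subset\overline{D_2}$. The connected set $W\cap E_2$ then
contains both $U$ and a point of $\overline{D_1}$, so it contains a point
$p\in\partial U$. As $U$ is a component of the open set $W\cap E_1\cap E_2$, we
have
\begin{equation}\label{eq:boundary}
p\in\partial U\cap W\cap E_2\subset\overline{D_1}.
\end{equation}
By Lemma~\ref{lem:positive}, $c_2(p,p)>0$, so $c_2(p,y)\neq0$ for some $y\in U$
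near $p$. The total fields $u_j:=c_j(\cdot,y)$ agree in $U$ by
Lemma~\ref{lem:continue}. If $\partial D_1$ is of class $C^2$, then $u_1$ takes
its boundary values continuously, and we arrive at the contradiction
\[
0=u_1(p)=u_2(p)\neq0 .
\]

For an arbitrary obstacle we make this last step in the weak sense. Choose a ball
$B\subset W\cap E_2$ about $p$ and $\psi\in C_c^\infty(\R^d)$ with $\psi u_2=1$
in $B$. By \eqref{eq:dirichlet} there are $\phi_n\in C_c^\infty(E_1)$ with
$\phi_n\to\psi u_1$ in $H^1(E_1)$, and hence $\phi_n\to1$ in $H^1(B\cap U)$. By
\eqref{eq:boundary} each $\phi_n$ vanishes near $B\cap\partial U$. So its product
with the indicator function $\one_U$ is smooth in $B$, and
\[
\one_U\phi_n\to\one_U,\qquad \nabla(\one_U\phi_n)\to0\qquad\text{in }L^2(B).
\]
Therefore $\one_U$ is a.e.\ constant in $B$. This is impossible, since $B\cap U$
and $B\cap D_1$ are disjoint nonempty open sets.
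\end{proof}

\section{Other geometries and boundary conditions}\label{sec:other}

\subsection{Sources that enclose the obstacle}
Sources surrounding an object can cancel its scattered field and radiate that of
another object. This is the principle of active cloaking \cite{Miller}. It yields
a counterexample to Theorem~\ref{thm:main}(a) without \eqref{eq:W}, even for
smooth obstacles and coercive covariance operators.

\begin{prop}\label{prop:shell}
Let $\Omega=\{1<|x|<2\}$ and $M=\{|x|=3\}$, and let $D_1,D_2$ be any obstacles
with closures in $\{|x|<1\}$. Then there are bounded covariance operators
$Q_1,Q_2\geq I$ on $L^2(\Omega)$ with $\cC(D_1,Q_1)=\cC(D_2,Q_2)$.
\end{prop}

\begin{proof}
For $f\in L^2(\Omega)$ let $u_j$ be the total field with obstacle $D_j$ and
source $f$, and put $\cG_jf:=u_j|_M$. By \eqref{eq:c},
$\cC(D_j,Q_j)=\cG_jQ_j\cG_j^*$. Fix a smooth function $\chi$ with $\chi=0$ for
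$|x|\leq4/3$ and $\chi=1$ for $|x|\geq5/3$. Since $L(u_1-u_2)=0$ for $|x|>1$, the
function
\[
Tf:=f+L\bigl(\chi(u_1-u_2)\bigr)
\]
vanishes outside $\Omega$. The operator $T$ is bounded on $L^2(\Omega)$ because
$G_1-G_2$ is smooth near $\overline\Omega\times\overline\Omega$. The total field
with obstacle $D_2$ and source $Tf$ is $u_2+\chi(u_1-u_2)$, which equals $u_1$ on
$M$. Hence $\cG_1=\cG_2T$, and in the same way $\cG_2=\cG_1S$ with $S$ bounded.

With independent Gaussian white noises $N_1,N_2$ on $\Omega$, the complex-valued
sources $N_1+SN_2$ and $N_2+TN_1$ have the covariance operators $Q_1=I+SS^*$ and
$Q_2=I+TT^*$, and
\[
\cG_1Q_1\cG_1^*=\cG_1\cG_1^*+\cG_2\cG_2^*=\cG_2Q_2\cG_2^* .\qedhere
\]
\end{proof}

\subsection{Neumann and Robin obstacles}
Uniqueness for these boundary conditions is listed as an open question in
\cite[\S6]{HL}. Our proof uses the boundary condition only at the point $p$, and
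it adapts easily.

\begin{prop}
Let $D_1,D_2$ have $C^\infty$ boundaries with outer normal $\nu$. Let each $D_j$
carry either the Dirichlet condition or a condition $\partial_\nu u+\lambda_ju=0$
with $\lambda_j\in C^\infty(\partial D_j)$ and $\operatorname{Im}\lambda_j\geq0$.
Then Theorem~\ref{thm:main} remains true, even if the two boundary conditions
differ.
\end{prop}

\begin{proof}
Proposition~\ref{prop:forward} is classical for these conditions too
\cite[Ch.~3]{CK}, and the total fields are smooth up to $\partial D_j$.
Lemmas~\ref{lem:positive} and~\ref{lem:continue} and Theorem~\ref{thm:source}
therefore hold with the same proofs. Suppose that
$\overline{D_1}\not\subset\overline{D_2}$, and take $p$ as in
\eqref{eq:boundary}. Let $\ell$ be the boundary functional of $D_1$ at $p$, that
is, $\ell u=u(p)$ or $\ell u=\nu(p)\cdot\nabla u(p)+\lambda_1(p)u(p)$, and put
$h(z):=\ell\,G_2(\cdot,z)$. Since $p\in\overline U$, Lemma~\ref{lem:continue}
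gives
\[
0=\overline{\ell\,c_1(\cdot,y)}=\overline{\ell\,c_2(\cdot,y)}
=\int_{\Omega_2}G_2(y,z)\,(Q_2\overline h)(z)\dd z,\qquad y\in U .
\]
Applying $\ell$ in the variable $y$ yields
$\langle Q_2\overline h,\overline h\rangle=0$, so $h=0$ in $\Omega_2$. But $h$ is
analytic in $E_2\setminus\{p\}$ and has a monopole or dipole singularity at $p$,
a contradiction.
\end{proof}

\section{Conclusions}
A source with positive definite covariance leaves no point outside the obstacle
silent. Together with unique continuation of the covariance function, this
identifies the obstacle. The Fourier transform of the strength of an uncorrelated
source is then given explicitly by \eqref{eq:moments}.

If an unknown correlated source encloses the obstacle, uniqueness fails. We do
not know whether it holds for an unknown uncorrelated source in that position.
Even for a known obstacle one is then led to products of solutions that vanish on
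$\partial D$, as in the linearized Calder\'on problem with partial data
\cite{DKSU}.

\end{document}
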